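\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\ms}{\mathbb{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}
\title[Bonnet--Myers theorem with optimal decay]{A Bonnet--Myers theorem for $Q$-curvature with optimal decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $q(r)$ be the minimum of the $Q$-curvature of a complete four-manifold $(M^4,g)$ on the sphere of radius $r$ about a fixed point. First, we prove that $M^4$ is compact if $Q_g$ and the scalar curvature $R_g$ are nonnegative outside a compact set and $\int^\infty rq(r)\ud r=\infty$. This condition is optimal: every continuous $q\geq0$ with $\int^\infty rq(r)\ud r<\infty$ bounds $Q_g$ from below at infinity on some noncompact example. Second, we prove compactness when $Q_g\geq6k^2$ and $R_g\geq-12\sigma k$ outside a compact set, where $\sigma<1$ and the function $k$ may decay as fast as $1/(r\sqrt{\log r})$. This fails for $\sigma=1$. The results extend a theorem of Jiang, Li and Wang, in which $k$ is a positive constant.
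\end{abstract}
\maketitle

\section{Introduction}

The $Q$-curvature of a Riemannian four-manifold $(M^4,g)$ is
\begin{equation}\label{eq:Q}
Q_g=\frac16\left(-\Delta_gR_g-3|\Ric_g|^2+R_g^2\right),
\end{equation}
so that $Q_g=6$ on the unit sphere and on hyperbolic space. Together with the scalar curvature, it strongly restricts closed manifolds. Gursky \cite{Gursky} proved that $\int Q_g\ud\mu_g\leq16\pi^2$ when the Yamabe invariant is nonnegative. When both quantities are positive, Chang, Gursky and Yang \cite{CGY} found a conformal metric of positive Ricci curvature.

These two curvatures can also force compactness. After a result of Chang, Hang and Yang \cite{CHY} on domains of $\ms^4$, Jiang, Li and Wang \cite[Theorem 1.1]{JLW} proved that a complete four-manifold with
\begin{equation}\label{eq:JLW}
Q_g\geq6k^2\quad\text{and}\quad R_g\geq-12k
\end{equation}
for a constant $k>0$ is compact, unless $\Ric_g=-3kg$. More recently, Li \cite{Li} showed that $\int Q_g\ud\mu_g\leq8\pi^2$ on every complete noncompact four-manifold with $Q_g\geq0$ and $R_g\geq0$. For conformal metrics on $\mr^4$, this inequality goes back to Chang, Qing and Yang \cite{CQY}.

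In the classical Bonnet--Myers theorem, the lower bound for the Ricci curvature may decay at infinity. By the work of Calabi \cite{Calabi} and of Cheeger, Gromov and Taylor \cite{CGT}, the threshold is $(n-1)/(4r^2)$. This suggests the following question: \textbf{how fast may a lower bound for the $Q$-curvature decay and still force compactness?}

Throughout, manifolds are smooth and connected. We fix a point $o\in M^4$ and write
\[
r(x)=d_g(o,x),\qquad q(r)=\min_{\{x\,:\,d_g(o,x)=r\}}Q_g .
\]
Our first theorem gives the exact answer when the scalar curvature is nonnegative at infinity.

\begin{theorem}\label{thm:main}
Let $(M^4,g)$ be complete, and let $k\geq0$ be a constant. Suppose that \eqref{eq:JLW} holds outside a compact set and that
\begin{equation}\label{eq:moment}
\int^\infty r\,q(r)\ud r=\infty .
\end{equation}
Then either $M^4$ is compact, or $k>0$ and $\Ric_g=-3kg$ outside a compact set.
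\end{theorem}

For $k>0$, condition \eqref{eq:moment} is automatic, and we recover the theorem of \cite{JLW} with hypotheses imposed only at infinity. The main case is $k=0$. There, for example, $R_g\geq0$ and $Q_g\geq c/(r^2\log r)$ at infinity imply compactness for every $c>0$. No monotonicity or regularity of $q$ is assumed.

\begin{remark}
Condition \eqref{eq:moment} is optimal. For every continuous $q_0\geq0$ with $\int^\infty rq_0(r)\ud r<\infty$, there is a complete metric on $\mr^4$ with $R_g>0$ and $Q_g\geq q_0(r)$ outside a compact set; see Example \ref{ex:cylinder}. These metrics have asymptotically cylindrical ends. On such an end, the finiteness of the total $Q$-curvature gives only $\int^\infty q(r)\ud r<\infty$, which is weaker by one power of $r$. Note also that the analogues of Theorem \ref{thm:main} for the Gaussian and Ricci curvatures are false, as paraboloids show.
\end{remark}

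Our second theorem lets $k$ decay in both inequalities of \eqref{eq:JLW}, so that the scalar curvature may be negative.

\begin{theorem}\label{thm:variable}
Let $(M^4,g)$ be complete, and let $\omega$ be a positive nonincreasing function with $\int^\infty\omega(r)r^{-1}\ud r=\infty$. Let $k$ be a positive locally Lipschitz function on $M^4$ with $|\nabla k|=o(k^{3/2})$ at infinity. Suppose that, for a constant $0\leq\sigma<1$,
\[
Q_g\geq6k^2,\qquad R_g\geq-12\sigma k,\qquad r^2k^2\geq\omega(r)
\]
outside a compact set. Then $M^4$ is compact.
\end{theorem}

\begin{remark}
One may take $k=cr^{-a}$ with $0\leq a\leq1$, or $k=c/(r\sqrt{\log r})$, for any $c>0$. The value $\sigma=1$, which Theorem \ref{thm:main} allows for constant $k$, admits noncompact examples that are not Einstein at infinity; see Example \ref{ex:cusp}.
\end{remark}

The method of \cite{JLW} applies the second variation formula of Shen and Ye \cite{SY} along one ray of the metric $(R_g+12k)g$. By Hardy's inequality, this cannot exclude $Q_g\sim c/r^2$ for small $c$. For Theorem \ref{thm:main} we use a family of geodesics of positive measure, and we control its Jacobian by an integral estimate for the minimal solution of the conformal Laplacian. This estimate belongs to the line of the Green function identity of Hang and Yang \cite{HY} and its noncompact version by Li \cite{Li}. For Theorem \ref{thm:variable} we use two positive solutions $u,G$ of a Schr\"odinger equation and work in the metric $uGg$. The same pair appears in the optimal Hardy weights of Devyver, Fraas and Pinchover \cite{DFP}.

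The paper is organized as follows. Section \ref{sec:lemmas} contains a Riccati inequality, a divergence inequality and an approximation lemma. In Section \ref{sec:complete}, we adapt the arguments of \cite{JLW} to a single end and treat the case $k>0$. Theorems \ref{thm:main} and \ref{thm:variable} are proved in Sections \ref{sec:main} and \ref{sec:variable}, and the examples are given in Section \ref{sec:examples}.

\section{Key lemmas}\label{sec:lemmas}

Write $J_g=R_g/6$, and let $E_g=\Ric_g-\frac32J_gg$ be the trace-free Ricci tensor. We abbreviate $J=J_g$ and $Q=Q_g$. Then \eqref{eq:Q} reads
\begin{equation}\label{eq:QJ}
Q=-\Delta J+\tfrac32J^2-\tfrac12|E_g|^2 .
\end{equation}
We often use that a trace-free symmetric tensor $A$ satisfies
\begin{equation}\label{eq:tracefree}
|A(v,v)|\leq\tfrac{\sqrt3}{2}|A||v|^2 .
\end{equation}
An \emph{exterior domain} is a closed, connected, noncompact domain $\Omega\subset M^4$ whose boundary is smooth, compact and nonempty.

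The first lemma is a Riccati form of \cite[Lemmas 2.1 and 2.2]{JLW}, which rest on \cite{CGY} and \cite{SY}.

\begin{lemma}\label{lem:Riccati}
Let $k$ be a constant, and set $S=J+2k$ and $F=Q-6k^2$. Let $d$ be a smooth function on an open set with $|\nabla d|^2=S>0$. Along the integral curves of $\nabla d$, parametrized by $g$-arc length, the functions $b=S^{-1/2}\Delta d$ and $z=\log S$ satisfy
\begin{equation}\label{eq:Riccati}
b'\leq-\frac{F}{2S}-\frac{b^2+(z')^2}{4}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\nu=\nabla d/|\nabla d|$ and $\lambda=\Ric_g(\nu,\nu)$. By \eqref{eq:tracefree}, we have $\frac12|E_g|^2\geq\frac23(\lambda-\frac32J)^2$. Hence
\[
-\Delta S+2S\lambda\geq Q+\tfrac23\lambda^2+4k\lambda\geq F .
\]
Since $\Hess d(\nu,\nu)=\sqrt S\,z'/2$, Bochner's formula gives
\[
\frac{\Delta S}{2S}\geq\frac{(z')^2}4+\frac13\Big(b-\frac{z'}2\Big)^2+b'+\frac{bz'}2+\lambda
=b'+\lambda+\frac{b^2+(z')^2}4+\frac{(b+z')^2}{12}.
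\]
The two inequalities imply \eqref{eq:Riccati}.
\end{proof}

We now recall the transformation laws for $\hat h=e^{2f}h$ in dimension four:
\begin{equation}\label{eq:conformal}
\begin{gathered}
e^{2f}J_{\hat h}=J_h-\Delta_hf-|\nabla f|_h^2,\qquad
E_{\hat h}=E_h-2(\Hess_hf-df\otimes df)^\circ,\\
e^{4f}Q_{\hat h}=Q_h+P_hf,\qquad
P_hf=\Delta_h^2f-\Div_h\big((4J_hh-2\Ric_h)\nabla f\big).
\end{gathered}
\end{equation}
Here $\circ$ denotes the trace-free part, and $P_h$ is the Paneitz operator.

Let $w_1,w_2$ be smooth functions on an open set, and let $\alpha_1,\alpha_2\geq0$ be constants with $\alpha_1+\alpha_2=1$. Set
\[
W=\alpha_1w_1+\alpha_2w_2,\qquad \tau=\sqrt{\alpha_1\alpha_2}\,(w_1-w_2),\qquad \gamma=e^{2W}g .
\]
Let $E_i$ be the trace-free Ricci tensor of $e^{2w_i}g$, and put
\begin{gather*}
\bar Q=e^{-4W}Q,\qquad \bar J=e^{-2W}J,\qquad
\kappa_i=e^{-2W}\big(J-e^{-w_i}\Delta_ge^{w_i}\big),\\
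\kappa=\sum\alpha_i\kappa_i,\qquad
\kappa_*=2\sqrt{\alpha_1\alpha_2}\,(\kappa_1-\kappa_2),\qquad
E=\sum\alpha_iE_i .
\end{gather*}
In the next definitions and in Lemma \ref{lem:div}, \emph{all norms and derivatives refer to $\gamma$}. We write
\[
\xi=\Delta W,\quad p=|\nabla W|^2,\quad N=|\nabla\tau|^2,\quad
\zeta=\ip{\nabla W}{\nabla\tau},\quad \mathcal E=\sum\alpha_i|E_i|^2 .
\]
For a constant $t\geq0$, let $\Phi=\Phi(W)=(t+e^{-W})^{-2}$, and define the vector fields
\begin{align*}
X&=-\nabla(\xi+\kappa)+(4\zeta+\kappa_*)\nabla\tau-2E(\nabla W)+\kappa\nabla W,\\
Y&=\Phi X+\Phi'\big((\kappa+p)\nabla W+\tfrac12\nabla p\big).
\end{align*}
For a single function, a related identity with the same weight $\Phi$ is given in \cite[Lemma 5.1]{Li}.

\begin{lemma}\label{lem:div}
Let $\beta=\Phi''/\Phi'$. Then $0<\Phi'\leq2\Phi$, $-1\leq\beta\leq2$, and
\begin{equation}\label{eq:div}
\Div Y\geq\Phi\Big(\bar Q-\frac32\sum\alpha_i\kappa_i^2+\frac{\mathcal E}{10}\Big)
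+\Phi'\Big(\frac{\xi^2}4+2\zeta^2+\frac{p^2}{16}+\mathcal R\Big),
\end{equation}
where
\[
\mathcal R=\frac{\beta+6}4(\bar J-\kappa)p+\kappa\xi+\Big(\beta+\frac52\Big)\kappa p+\kappa_*\zeta .
\]
\end{lemma}

\begin{proof}
The functions $f_i=w_i-W$ satisfy $\sum\alpha_if_i=0$ and $\sum\alpha_i\,df_i\otimes df_i=d\tau\otimes d\tau$. Apply \eqref{eq:conformal} to $e^{2w_i}g=e^{2f_i}\gamma$ and average with the weights $\alpha_i$. This gives
\begin{equation}\label{eq:Ricgamma}
J_\gamma=N+\kappa,\qquad E=E_\gamma+2(d\tau\otimes d\tau)^\circ .
\end{equation}
Hence $\Ric_\gamma=E-2d\tau\otimes d\tau+(2N+\frac32\kappa)\gamma$. In the same way, using \eqref{eq:QJ} for the metrics $e^{2w_i}g$,
\[
Q_\gamma=\sum\alpha_i\Big(-\Div(\nabla\kappa_i-2\kappa_i\nabla f_i)+\frac32\kappa_i^2-\frac12|E_i|^2\Big).
\]
Since $g=e^{-2W}\gamma$, we also have $\bar Q=Q_\gamma-P_\gamma W$ and
\begin{equation}\label{eq:xi}
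\xi+N=\bar J-\kappa+p .
\end{equation}
As $4J_\gamma\gamma-2\Ric_\gamma=4d\tau\otimes d\tau-2E+\kappa\gamma$, it follows that
\[
\Div X=\bar Q-\frac32\sum\alpha_i\kappa_i^2+\frac12\mathcal E .
\]
Bochner's formula for $W$ now gives $\Div Y=\Phi\Div X+\Phi'\mathcal T$, where
\begin{align*}
\mathcal T={}&|\Hess W|^2+(\beta+2)\Hess W(\nabla W,\nabla W)+\xi p+2Np+\beta p^2\\
&+2\zeta^2-E(\nabla W,\nabla W)+\kappa\xi+(\beta+\tfrac52)\kappa p+\kappa_*\zeta .
\end{align*}

Put $\theta=1/(1+te^W)\in(0,1]$. Then $\Phi'=2\theta\Phi$ and $\beta=3\theta-1$. By \eqref{eq:tracefree}, the sum of the first two terms of $\mathcal T$ is at least
\[
\frac{\xi^2}4+\frac{\beta+2}4\xi p-\frac3{16}(\beta+2)^2p^2 .
\]
Since $(\beta+6)/4\leq2$, identity \eqref{eq:xi} gives
\[
\frac{\beta+6}4\xi p+2Np\geq\frac{\beta+6}4(\bar J-\kappa+p)p .
\]
Finally, \eqref{eq:tracefree} and $|E|^2\leq\mathcal E$ give
\[
\Phi'E(\nabla W,\nabla W)\leq\sqrt3\,\theta\Phi|E|p\leq\frac25\Phi\mathcal E+\frac{15}{16}\theta\Phi'p^2 .
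\]
The resulting coefficient of $\Phi'p^2$ is
\[
\beta+\frac{\beta+6}4-\frac3{16}(\beta+2)^2-\frac{15}{16}\theta=\frac{1+27\theta(1-\theta)}{16}\geq\frac1{16},
\]
which proves \eqref{eq:div}.
\end{proof}

We have to integrate \eqref{eq:div} without any information on the geometry at infinity. To do so, we add a potential which blows up at a large distance. A positive solution $G$ of $\Delta_gG=UG$ on an exterior domain $\Omega$ is called \emph{minimal} if it lies below every positive solution with the same values on $\partial\Omega$.

\begin{lemma}\label{lem:approx}
Let $\Omega$ be an exterior domain in a complete manifold, and let $U\in C^\infty(\Omega)$. Let $u$ and $G$ be positive smooth solutions of $\Delta_gf=Uf$ on $\Omega$, with $G$ minimal. Fix $0<\delta\leq1$. Then there are bounded relatively open sets $\Omega_n\supset\partial\Omega$ exhausting $\Omega$, and positive smooth functions $V_n,G_n$ on $\Omega_n$, with the following properties.
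\begin{enumerate}
\item We have $\Delta_gG_n=(U+V_n)G_n$. Moreover $G_n\to G$ and $V_n\to0$ smoothly on compact subsets of $\Omega$.
\item As $n\to\infty$, $\int_{\Omega_n}u^{1-\delta}G_n^{1+\delta}V_n^2\ud\mu_g\to0$.
\item Fix $n$ and $t$, and take $w_1=\log u$, $w_2=\log G_n$ and $\alpha_2=(1+\delta)/2$. There are cutoff functions $\chi_\varepsilon\uparrow1$, compactly supported in $\Omega_n$ and equal to $1$ near $\partial\Omega$, such that
\[
\int_{\Omega_n}\big(|Y|_\gamma+|\nabla W|_\gamma\big)|\nabla\chi_\varepsilon|_\gamma\ud\mu_\gamma\to0\quad\text{as }\varepsilon\to0 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By completeness, there is a smooth proper function $\rho\geq0$ on $M^4$ with $|\nabla\rho|\leq1$. For large $n$, let $\Omega_n$ be the component of $\Omega\cap\{\rho<n\}$ which contains $\partial\Omega$, and put
\[
d=n-\rho,\qquad V=V_n=\frac2{\delta d^2},\qquad\text{so that}\quad|\nabla V|^2\leq2\delta V^3 .
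\]
Exhaust $\Omega_n$ by smooth compact domains $D\supset\partial\Omega$. Since $u$ is a positive supersolution, the operator $-\Delta+U+V$ satisfies the maximum principle on $D$. Let $G_D$ be the solution which equals $G$ on $\partial\Omega$ and $0$ on the rest of $\partial D$. The functions $G_D$ increase to a solution $0<G_n\leq G$. The $G_n$ increase with $n$, and their limit is $G$ by minimality. Schauder estimates give (1).

The function $\eta=G_D/u$ solves $\Div(u^2\nabla\eta)=u^2V\eta$. Testing with $V(\eta^\delta-\varepsilon)_+$ and letting $\varepsilon\to0$, we get
\[
\int_Du^2\big(V^2\eta^{1+\delta}+\delta V\eta^{\delta-1}|\nabla\eta|^2\big)
\leq\int_Du^2\eta^\delta|\nabla V||\nabla\eta|+\int_{\partial\Omega}u^2V\eta^\delta|\nabla\eta| .
\]
Moreover,
\[
\eta^\delta|\nabla V||\nabla\eta|\leq\delta V\eta^{\delta-1}|\nabla\eta|^2+\tfrac12V^2\eta^{1+\delta}.
\]
Let $D\uparrow\Omega_n$. By (1), the integral in (2) is at most $C\max_{\partial\Omega}V_n$ with $C$ independent of $n$. This proves (2).

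For (3), constants may depend on $n$. The Harnack inequality and Schauder estimates on balls of radius comparable to $d$ give $|\nabla^j\log G_n|_g\leq Cd^{-j}$ for $1\leq j\leq3$. Hence $e^{3W}|Y|_\gamma\leq C\Phi d^{-3}$ and $e^{3W}|\nabla W|_\gamma\leq Ce^{2W}d^{-1}$. Note that $\Phi\leq e^{2W}=u^{1-\delta}G_n^{1+\delta}$. With standard cutoffs $\chi_\varepsilon=\chi(d/\varepsilon)$, the integral in (3) is therefore at most
\[
C\int_{\Omega_n\cap\{d\leq2\varepsilon\}}e^{2W}V^2\ud\mu_g .
\]
This tends to zero because the integral in (2) is finite.
\end{proof}

\section{Completeness of the conformal metric and the case $k>0$}\label{sec:complete}

In this section $(M^4,g)$ is complete, $k\geq0$ is a constant, and \eqref{eq:JLW} holds on an exterior domain $\Omega$. The arguments are those of \cite[Sections 3 and 4]{JLW}, carried out on one end. By \eqref{eq:QJ}, the function $S=J+2k\geq0$ satisfies
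\begin{equation}\label{eq:S}
\Delta S=\tfrac32S(S-4k)-\tfrac12|E_g|^2-F,\qquad F=Q-6k^2\geq0 .
\end{equation}
As in \cite{GM}, the strong maximum principle shows that
\begin{equation}\label{eq:alternative}
\text{either $\Ric_g=-3kg$ on $\Omega$, or $S>0$ in the interior of $\Omega$.}
\end{equation}

\begin{lemma}\label{lem:complete}
Suppose that $S>0$ on $\Omega$. Then the distance $d$ from $\partial\Omega$ in the metric $\tilde g=Sg$ is a proper function on $\Omega$. Moreover, $\inf_\Omega F=0$.
\end{lemma}

\begin{proof}
For large $n$, take a $\tilde g$-shortest curve in $\Omega$ from $\partial\Omega$ to $\{r=n\}$, and parametrize it by $g$-arc length. A subsequence converges to a curve $c:[0,\infty)\to\Omega$ which is a $\tilde g$-geodesic up to parametrization and minimizes the distance from $\partial\Omega$. In particular, $c$ has no focal points, so Lemma \ref{lem:Riccati} applies along $c$ to the normal coordinate of $\partial\Omega$. Since $b'\leq-b^2/4$ on a half-line, we have $b\geq0$. For either sign, \eqref{eq:Riccati} gives
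\[
\big(bS^{\pm1/2}\big)'\leq-S^{\pm1/2}\Big(\frac{(b\mp z')^2}4+\frac F{2S}\Big).
\]
Thus $bS^{\pm1/2}$ is bounded, and the right-hand side is integrable.

Suppose that $S^{\mp1/2}$ is integrable along $c$. Then $b$ is integrable, and so is $b\mp z'$ by the Cauchy--Schwarz inequality. Hence $z=\log S$ has a finite limit, which is a contradiction. Therefore
\[
\int_cS^{1/2}\ud s=\int_cS^{-1/2}\ud s=\infty,\qquad\int_cFS^{-1/2}\ud s<\infty .
\]
The divergence of the first integral shows that the $\tilde g$-distance from $\partial\Omega$ to $\Omega\cap\{r=n\}$ tends to infinity. The other two relations give $\inf_\Omega F=0$.
\end{proof}

\begin{prop}\label{prop:positive}
If $k>0$, then $\Ric_g=-3kg$ on $\Omega$.
\end{prop}

\begin{proof}
Otherwise, by \eqref{eq:alternative} and after shrinking $\Omega$, we have $S>0$ on $\Omega$. Let $0<\varepsilon\leq3k/16$. By Lemma \ref{lem:complete}, the function $\sqrt S+\varepsilon d$ attains its minimum at some $y\in\Omega$.

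Suppose that $d_g(y,\partial\Omega)\geq1$. On a $\tilde g$-shortest curve from $\partial\Omega$ to $y$, take the point $y_1$ at $g$-arc length $1/2$ from the start. Then $d_1=d(y_1)+d_{\tilde g}(y_1,\cdot)$ is smooth near $y$ and touches $d$ from above at $y$. The inequality $b'\leq-b^2/4$ holds on an interval of length at least $1/2$, so $\Delta d_1\leq8\sqrt S$ at $y$. With \eqref{eq:S}, we obtain
\[
0\leq\Delta\big(\sqrt S+\varepsilon d_1\big)\leq\sqrt S\Big(\frac34(S-4k)+8\varepsilon\Big)\quad\text{at }y .
\]
Hence $S(y)\geq2k$. If instead $d_g(y,\partial\Omega)<1$, then $y$ lies in a fixed compact set.

In both cases $S(y)$ has a positive lower bound independent of $\varepsilon$. Letting $\varepsilon\to0$, we get $\inf_\Omega S>0$. Thus $J+2k'>0$ for some $k'\in(0,k)$, while $Q-6k'^2\geq6(k^2-k'^2)>0$. This contradicts Lemma \ref{lem:complete} for $k'$.
\end{proof}

\section{Decay of $Q_g$ and proof of Theorem \ref{thm:main}}\label{sec:main}

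In the next two propositions, $(M^4,g)$ is complete and
\[
J>0,\qquad Q\geq0\qquad\text{on an exterior domain }\Omega .
\]
Solving Dirichlet problems on an exhaustion, we obtain the minimal solution $G$ of $\Delta G=JG$ with $G=1$ on $\partial\Omega$. It satisfies $0<G\leq1$. Set
\[
w=\log G,\qquad H=J+|\nabla w|^2 .
\]

\begin{prop}\label{prop:Green}
There is a constant $C$ such that, for all $T\geq0$,
\[
\int_{\{w\geq-T\}}H^2\ud\mu_g\leq C(1+T).
\]
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:approx} with $U=J$, $u=G$ and $\delta=1$. Then $\alpha_1=0$, $W=\log G_n$, $\tau=0$ and $\kappa=-v$, where $v=e^{-2W}V_n$. Since $J>0$, we have $\mathcal R\geq-Cv(|\xi|+p)$. Lemma \ref{lem:div} and Young's inequality give
\[
\Div_\gamma Y\geq\tfrac18\Phi'\xi^2-Ce^{2W}v^2 .
\]
Fix $t\geq1$, multiply by $t^2\chi_\varepsilon$, and integrate over $\Omega_n$ with respect to $\gamma$. Let $\varepsilon\to0$ and then $n\to\infty$. The cutoff term and the term containing $v^2$ tend to zero by Lemma \ref{lem:approx}. Since $t^2\Phi\leq1$ and $t^2\Phi'\leq2$, the limiting flux of $t^2Y$ through $\partial\Omega$ is bounded independently of $t$. By \eqref{eq:xi}, the density $\xi^2\ud\mu_\gamma$ converges to $H^2\ud\mu_g$. Fatou's lemma yields
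\[
\int_\Omega\frac{(tG)^2}{(1+tG)^3}H^2\ud\mu_g\leq C\qquad\text{for all }t\geq1 .
\]
With $t=e^j$, this bounds the integral of $H^2$ over $\{-j-1\leq w\leq-j\}$ uniformly in $j\geq0$. Summing over $j$ finishes the proof.
\end{proof}

\begin{prop}\label{prop:decay}
The function $q_\Omega(r)=\min_{\Omega\cap\{d_g(o,\cdot)=r\}}Q$ satisfies $\int^\infty rq_\Omega(r)\ud r<\infty$.
\end{prop}

\begin{proof}
\emph{Step 1: a family of geodesics.}
By Lemma \ref{lem:complete}, the metric $\tilde g=Jg$ on $\Omega$ extends to a complete metric on $M^4$, and $\Omega$ contains a $\tilde g$-ray which minimizes the distance from $\partial\Omega$. Let $x_n$ be the point of this ray at $\tilde g$-distance $n$ from $\partial\Omega$, and set
\[
d_n=d_{\tilde g}(x_n,\cdot),\qquad B=B_{\tilde g}(x_2,1/2).
\]
Let $\nu$ be the probability measure on $B$ proportional to $J\ud\mu_g$. Fix $r_0$ with $B\cup\partial\Omega\subset\{r\leq r_0\}$.

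For $n\geq3$ and $x\in B$ outside the cut locus of $x_n$, let $c_x:[0,\ell(x)]\to M^4$ be the $\tilde g$-shortest curve from $x$ to $x_n$, parametrized by $g$-arc length $s$. It lies in $\Omega$, because $d_n(x)<n$.

Fix $r_1>r_0+1$. On the compact set $\{r\leq r_1\}$, the metrics $g$ and $\tilde g$ are comparable and $\tilde g$-distances are bounded. Hence there is $s_*\geq1$ such that, for all large $n$, every $c_x$ reaches $\{r=r_1\}$ at some $s\leq s_*$. We fix $n$ so large that also $\ell(x)\geq4s_*$ for all $x$. \emph{The constants below do not depend on $r_1$, $s_*$, $n$ or $x$.}

Apply Lemma \ref{lem:Riccati} with $k=0$ and $d=-d_n$, and define
\[
\Theta(s)=\exp\int_0^sb,\qquad A(s)=J(c_x(s))\,\Theta(s)^{1/8}.
\]
Since $b'\leq-b^2/4$ on $[0,\ell)$, we have $-4/(\ell-s)\leq b\leq4/s$. Thus, for $0<s'\leq s\leq2s_*$,
\begin{equation}\label{eq:Theta}
|b(s)|\leq\frac4s,\qquad\Theta(s)\geq\frac1{16},\qquad\Theta(s')\geq\Big(\frac{s'}s\Big)^4\Theta(s).
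\end{equation}
By \eqref{eq:Riccati}, the function $y=\Theta^{-1/8}$ satisfies $y''\geq Q/(16A)$. By \eqref{eq:Theta}, both $y$ and $sy'$ are bounded. Hence, along every $c_x$,
\begin{equation}\label{eq:firstmoment}
\int_1^{s_*}\frac{sQ}{A}\ud s\leq16\big[sy'-y\big]_1^{s_*}\leq C .
\end{equation}

\emph{Step 2: $A$ is rarely large.}
We claim that
\begin{equation}\label{eq:weak}
\nu\Big\{x:\max_{[s/2,s]}A>\lambda\Big\}\leq\frac C\lambda\qquad\text{for }2\leq s\leq2s_*\text{ and }\lambda\geq1 .
\end{equation}
The curves $c_x$ are the trajectories of the vector field $-J^{-1}\nabla d_n$, whose time parameter $t$ satisfies $\mathrm{d}t=\sqrt J\ud s$. The divergence of this field with respect to $J\ud\mu_g$ is $b/\sqrt J$. So its flow, which is injective, has Jacobian $\Theta$ for this measure. The times $t$ at which a given point is reached from $B$ lie in an interval of length one, since the oscillation of $d_n$ on $B$ is at most one. Consequently, for every function $f\geq0$,
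\[
\int_B\int_0^{\ell(x)}f(c_x(s))\,J^{-1/2}\Theta\ud s\ud\nu(x)\leq C\int_\Omega f\ud\mu_g .
\]
Take $f=H^2\mathbf 1_{\{w\geq\inf_Bw-T\}}$ with $T>0$. Since $H\geq J$, Proposition \ref{prop:Green} gives
\begin{equation}\label{eq:average}
\int_B\int_0^{\ell(x)}\mathbf 1_{\{w\geq\inf_Bw-T\}}H^{3/2}\Theta\ud s\ud\nu\leq C(1+T).
\end{equation}

Let $L(s)=\int_0^s\sqrt H$ along $c_x$. Suppose that $L(s)\geq T$, and choose $s_1\leq s$ with $L(s_1)=T$. Since $|\nabla w|\leq\sqrt H$, we have $w\geq\inf_Bw-T$ on $[0,s_1]$. The last two inequalities of \eqref{eq:Theta} give $\Theta(s')\geq\Theta(s)^{1/4}s'/(8s)$. By H\"older's inequality,
\[
T^3\leq\Big(\int_0^s\Theta^{-1/2}\Big)^2\int_0^{s_1}H^{3/2}\Theta
\leq Cs^2\Theta(s)^{-1/4}\int_0^{s_1}H^{3/2}\Theta .
\]
Together with \eqref{eq:average}, this yields
\begin{equation}\label{eq:L}
\int_{\{L(s)\geq T\}}\Theta(s)^{1/4}\ud\nu\leq Cs^2\big(T^{-2}+T^{-3}\big).
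\end{equation}

By \eqref{eq:Riccati} and \eqref{eq:Theta}, we have $\int_{s/2}^s(z')^2\leq C/s$. Hence $\log J$ has bounded oscillation on $[s/2,s]$. The same is true of $\log\Theta$, so
\[
\max_{[s/2,s]}A\leq Cs^{-2}L(s)^2\Theta(s)^{1/8}.
\]
For an integer $i\geq-4$, consider the part of the set in \eqref{eq:weak} on which $2^i\leq\Theta(s)<2^{i+1}$. There $L(s)\geq C^{-1}s\sqrt\lambda\,2^{-i/16}$. By \eqref{eq:L}, this part has measure at most
\[
C2^{-i/4}\Big(\frac{2^{i/8}}\lambda+\frac{2^{3i/16}}{s\lambda^{3/2}}\Big)\leq\frac{C2^{-i/16}}\lambda .
\]
Summing over $i$ proves \eqref{eq:weak}.

\emph{Step 3: conclusion.}
Let $1\leq\rho<r_1-r_0$. Apply \eqref{eq:weak} with $\lambda=2^{j/2}\lambda_0$ to each interval $[2^j\rho,2^{j+1}\rho]$ with $j\geq0$ and $2^j\rho\leq s_*$. For a large constant $\lambda_0$, independent of $\rho$, we obtain a set of points $x$ of $\nu$-measure at least $1/2$ on which
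\[
A(s)\leq\lambda_0\sqrt{s/\rho}\qquad\text{for all }s\in[\rho,s_*].
\]
Each curve $c_x|_{[\rho,s_*]}$ starts in $\{r\leq r_0+\rho\}$ and reaches $\{r=r_1\}$. Since $Q\geq0$ and $r$ is $1$-Lipschitz, the integral of $Q$ along this curve is at least $\int_{r_0+\rho}^{r_1}q_\Omega$. Averaging over the set just found, we get
\[
\int_{r_0+\rho}^{r_1}q_\Omega(r)\ud r\leq2\lambda_0\int_B\int_\rho^{s_*}\sqrt{\frac s\rho}\,\frac QA\ud s\ud\nu .
\]
Now integrate in $\rho$ and use \eqref{eq:firstmoment}:
\[
\int_{r_0+1}^{r_1}(r-r_0-1)\,q_\Omega(r)\ud r\leq4\lambda_0\int_B\int_1^{s_*}\frac{sQ}A\ud s\ud\nu\leq C .
\]
Letting $r_1\to\infty$ completes the proof.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
Suppose that $M^4$ is noncompact. Up to a compact set, it is a finite union of exterior domains on which \eqref{eq:JLW} holds. If $k>0$, Proposition \ref{prop:positive} applies to each of them.

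If $k=0$, choose one of these domains, $\Omega$. By \eqref{eq:alternative}, either $Q\equiv0$ on $\Omega$, or Proposition \ref{prop:decay} applies after shrinking $\Omega$. Since $0\leq q\leq q_\Omega$ for large $r$, both cases contradict \eqref{eq:moment}.
\end{proof}

\section{Proof of Theorem \ref{thm:variable}}\label{sec:variable}

For variable $k$, the proof of Lemma \ref{lem:Riccati} produces a term $\Delta k$, which we cannot control. We therefore replace geodesics by gradient lines of $\tau$.

We use three facts about an operator $-\Delta+U$ with smooth potential on a noncompact manifold.
\begin{itemize}
\item If its quadratic form is nonnegative, it has a positive solution.
\item If it has a positive supersolution which is not a solution, it has a minimal positive Green function $G$.
\item In the latter case, there is a global positive solution $u$ with $G/u\to0$ at infinity.
\end{itemize}
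The first two are standard; see \cite{DFP}. The third is a theorem of Ancona \cite{Ancona}.

Suppose that $M^4$ is noncompact. Smoothing $k$ as in \cite{GW}, we may assume that $k$ is smooth, at the cost of slightly increasing $\sigma$ and halving $\omega$. Set $K=\frac85k$. Outside a compact set,
\begin{equation}\label{eq:K}
\tfrac32K^2\leq\tfrac{16}{25}Q,\qquad 2J+\tfrac52K\geq0 .
\end{equation}

\smallskip
\emph{Step 1: two positive solutions.}
Outside a compact set, $S=J+2k\geq2(1-\sigma)k$, and \eqref{eq:QJ} gives $-\Delta J\geq\frac32S(2k-J)$. Let $\eta$ be a test function supported there. Multiplying by $\eta^2/S$ and using $\ip ab\leq\frac14|a+b|^2$, we get
\begin{align*}
\frac32\int(2k-J)\eta^2&\leq\int\Big\langle\frac{\eta\nabla S}S-\frac{2\eta\nabla k}S,\;2\nabla\eta-\frac{\eta\nabla S}S\Big\rangle\\
&\leq\int\Big|\nabla\eta-\frac{\eta\nabla k}S\Big|^2\leq\int\Big(\frac32|\nabla\eta|^2+3\eta^2\frac{|\nabla k|^2}{S^2}\Big).
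\end{align*}
Since $|\nabla k|^2/S^2=o(k)$, the operator $-\Delta+J-K$ is nonnegative outside a compact set. Hence it has a positive solution $\varphi$ near an exterior domain $\Omega$, which we may take as far out as we wish.

Extend $\varphi|_\Omega$ to a positive smooth function on $M^4$. Let $U=\Delta\varphi/\varphi+\psi$, where $\psi\geq0$ is smooth, nonzero and supported outside $\Omega$. Then $U=J-K$ on $\Omega$. Let $G$ be the minimal Green function of $-\Delta+U$ with pole outside $\Omega$; it is a minimal solution on $\Omega$. Let $u$ be given by Ancona's theorem. Then $\frac12\log(u/G)$ tends to $+\infty$ at infinity. After scaling $u$, this function is less than $1$ on $\partial\Omega$ and has $1$ as a regular value.

\smallskip
\emph{Step 2: an integral bound.}
From now on, norms, derivatives and integrals refer to $\gamma$ unless marked otherwise. We take $t=0$ in Lemma \ref{lem:div}, so that $\Phi=e^{2W}$ and $\beta=2$. Define
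\[
\widetilde Y=Y-2K\nabla W,\qquad
\Lambda=e^{2W}\big(\bar Q+\kappa_1^2+\mathcal E+\xi^2+\zeta^2+p^2\big).
\]
First use the functions in Lemma \ref{lem:approx}(3). Then $\kappa_1=e^{-2W}K$ and $\kappa_2=\kappa_1-v$, where $v=e^{-2W}V_n$. By \eqref{eq:K},
\[
\mathcal R=(2\bar J+\tfrac52\kappa)p+\kappa\xi+\kappa_*\zeta\geq\kappa_1\xi-Cv(|\xi|+|\zeta|+p).
\]
Moreover, $\Phi'\kappa_1\xi=\Div(2K\nabla W)-2\ip{\nabla K}{\nabla W}$. If $|\nabla K|_g\leq\varepsilon_0K^{3/2}$ on $\Omega$, then
\[
|\ip{\nabla K}{\nabla W}|\leq\varepsilon_0e^{2W}\kappa_1^{3/2}p^{1/2}\leq\varepsilon_0e^{2W}(\kappa_1^2+p^2).
\]
We choose $\Omega$ so that this holds with a small absolute constant $\varepsilon_0$. Then \eqref{eq:div}, \eqref{eq:K} and Young's inequality give absolute constants $c,C>0$ with
\begin{equation}\label{eq:Ytilde}
\Div\widetilde Y\geq c\Lambda-Ce^{2W}v^2 .
\end{equation}
Integrate against $\chi_\varepsilon$, and let $\varepsilon\to0$, then $n\to\infty$, and finally $\delta\to0$. The flux through $\partial\Omega$ converges. By Lemma \ref{lem:approx} and Fatou's lemma,
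\begin{equation}\label{eq:Lambda}
\int_\Omega\Lambda<\infty\quad\text{and}\quad\Div\widetilde Y\geq c\Lambda
\end{equation}
for the limiting choice $w_1=\log u$, $w_2=\log G$, $\alpha_1=\alpha_2=\frac12$. We keep this choice from now on. Then $\gamma=uGg$, $\tau=\frac12\log(u/G)$ and $\kappa_1=\kappa_2=\kappa$. By \eqref{eq:conformal},
\[
\Delta\tau=0,\qquad\mathcal E=|E|^2+4|\Hess\tau|^2 .
\]

\smallskip
\emph{Step 3: gaining a factor $\tau$.}
Let $m=|\nabla\tau|_g=e^W\sqrt N$. Then
\begin{equation}\label{eq:m}
|\ip{\nabla m^2}{\nabla\tau}|\leq2e^{2W}N(|\zeta|+|\Hess\tau|)\leq Cm\sqrt{N\Lambda}.
\end{equation}
Integrate $\Div\big(m^2(\tau^{-1}-T^{-1})\nabla\tau\big)$ over the compact set $\{1\leq\tau\leq T\}$. By \eqref{eq:m} and \eqref{eq:Lambda}, the integral $I_T$ of $m^2N\tau^{-2}$ over this set satisfies $I_T\leq C+C\sqrt{I_T}$. Hence
\begin{equation}\label{eq:Hardy}
\int_{\{\tau\geq1\}}e^{2W}N^2\tau^{-2}<\infty .
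\end{equation}

In the present case,
\[
\widetilde Y=e^{2W}\big(\nabla(p-\xi-\kappa)+4\zeta\nabla\tau-2E(\nabla W)+(\kappa+2p)\nabla W\big).
\]
Define
\[
Z=e^{2W}\big((2N+p-\xi+\tfrac12\kappa)\nabla\tau-E(\nabla\tau)\big).
\]
The contracted Bianchi identity and \eqref{eq:Ricgamma} give $\Div E=2\,dN+\frac32\,d\kappa$. Expanding $\Div Z$, we find
\begin{equation}\label{eq:Z}
\ip{\widetilde Y}{\nabla\tau}=\Div Z+e^{2W}\big(2\xi\zeta+\ip E{\Hess\tau}\big).
\end{equation}
Young's inequality also gives
\begin{equation}\label{eq:Zbound}
-C\Lambda\leq\ip Z{\nabla\tau}\leq3e^{2W}N^2+C\Lambda .
\end{equation}
Let $h\geq0$ be smooth with compact support in $[1,\infty)$. Using \eqref{eq:Lambda} and \eqref{eq:Z}, and integrating by parts twice, we obtain
\begin{equation}\label{eq:h}
c\int h(\tau)\Lambda\leq\int h''(\tau)\ip Z{\nabla\tau}+C\sup|h'| .
\end{equation}

For $T>3$, choose a smooth nondecreasing function $h_T$ which vanishes on $(-\infty,1]$, equals $\tau-2$ on $[3,T]$, is concave on $[3,\infty)$, and is constant on $[T+1,\infty)$. We may assume that $h_T'$ and $h_T''$ are bounded independently of $T$. Apply \eqref{eq:h} to $h(\tau)=h_T(\tau)\chi(\tau/T')$, where $T'>T+1$ and $\chi$ is a cutoff equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

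The region $\{1\leq\tau\leq3\}$ contributes at most a constant to the right-hand side. So does $\{T\leq\tau\leq T+1\}$, by $h''\leq0$ and the lower bound in \eqref{eq:Zbound}. On $\{T'\leq\tau\leq2T'\}$ we have $|h''|\leq CT/T'^2$, so this contribution tends to zero as $T'\to\infty$, by \eqref{eq:Hardy} and \eqref{eq:Zbound}. Letting $T'\to\infty$ and then $T\to\infty$, we conclude that
\begin{equation}\label{eq:tauLambda}
\int_{\{\tau\geq1\}}\tau\Lambda<\infty .
\end{equation}

\smallskip
\emph{Step 4: one gradient line.}
Consider the forward trajectories of $\nabla\tau$ issuing from $\Sigma=\{\tau=1\}$, with time parameter $t$. Since $\Delta\tau=0$, the volume element of $\gamma$ in flow coordinates is $|\nabla\tau|\ud A_\Sigma\ud t$. A trajectory of finite $g$-length stays in a compact set for all $t\geq0$, by completeness. Compact sets have finite volume, so such trajectories issue from a null subset of $\Sigma$. By \eqref{eq:tauLambda}, there is therefore a trajectory of infinite $g$-length on which $\int\tau\Lambda\ud t<\infty$.

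Parametrize it by $g$-arc length $s\in[s_0,\infty)$, with $s_0\geq1$ so large that $r\leq s$ along it. Then $\mathrm{d}s=e^{-W}\sqrt N\ud t$ and $\tau'=m>0$. Also, using \eqref{eq:m},
\[
\frac Qm\ud s=e^{2W}\bar Q\ud t\leq\Lambda\ud t,\qquad\frac{(m')^2}m\ud s\leq C\Lambda\ud t .
\]
The second inequality gives $(\sqrt m)'\in L^2$. Hence $m\leq Cs$ and $\tau\leq Cs^2$. Since $Q\geq6\omega(s)/s^2$ along the trajectory, the first inequality gives
\[
\int_{s_0}^\infty\frac{\omega(s)}{s^2}\,\frac\tau{\tau'}\ud s<\infty .
\]
Set $I(L)=\int_{s_0}^L\omega(s)s^{-1}\ud s$. The function $\log(\tau/s^2)$ is bounded above and $\omega$ is nonincreasing. Integration by parts thus gives $\int_{s_0}^L\omega\,\tau'/\tau\ud s\leq C+2I(L)$. By the Cauchy--Schwarz inequality,
\[
I(L)^2\leq\int_{s_0}^L\frac{\omega\tau}{s^2\tau'}\ud s\int_{s_0}^L\frac{\omega\tau'}\tau\ud s\leq C\big(1+I(L)\big).
\]
So $I(L)$ is bounded, contrary to the assumption on $\omega$. This proves Theorem \ref{thm:variable}. \qed

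\section{Further discussions}\label{sec:examples}

\begin{example}\label{ex:cylinder}
Let $q_0\geq0$ be continuous with $\int^\infty rq_0\ud r<\infty$. Choose a smooth function $a>0$ on $\mr$ with $a\geq q_0$ for large $r$ and $\int_\mr(1+|r|)a\ud r<\infty$. Let $h=\frac12e^{-|\cdot|}*a$. Then
\[
h-h''=a,\qquad|h'|\leq h,\qquad\int^\infty rh\ud r<\infty .
\]
For large $r$, the contraction principle gives a solution $\frac12\leq f\leq1$ of
\[
f(r)=1-\int_r^\infty(s-r)\frac{h(s)}{f(s)}\ud s .
\]
It satisfies $ff''=-h$, and $f\to1$, $f'\to0$ as $r\to\infty$. Extend $f$ to a positive smooth function on $(0,\infty)$ with $f(r)=r$ near $0$. Then $g=dr^2+f^2g_{\ms^3}$ is a complete metric on $\mr^4$, and $r$ is the distance from the origin.

With $dt=dr/f$, the metric $g$ is conformal to the standard cylinder, and \eqref{eq:conformal} gives $f^4Q_g=(\partial_t^4-4\partial_t^2)\log f$. Thus, for large $r$,
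\[
f^3Q_g=-(fh')'+\frac{4h}f=fa+\Big(\frac4f-f\Big)h-f'h'\geq fa,
\]
and $R_g=6(1-(f')^2+h)/f^2>0$. In particular, $Q_g\geq q_0(r)$ for large $r$. So \eqref{eq:moment} cannot be weakened. Taking $q_0=6k(r)^2$, we also see that Theorem \ref{thm:variable} fails for every radial $k$ with $\int^\infty rk^2\ud r<\infty$.
\end{example}

\begin{example}\label{ex:cusp}
Fix $0<a\leq\frac12$. Equip $\mr^2\times\mathbb T^2$ with a complete metric which equals $d\rho^2+f(\rho)^2g_{\mathbb T^3}$ outside a compact set, where $g_{\mathbb T^3}$ is flat, $f'/f=-h$ and $h=\rho^{-a}$. On the end,
\[
R_g=-12k,\qquad k:=h^2-\tfrac12h'\sim\rho^{-2a},\qquad|E_g|^2=3(h')^2 .
\]
By \eqref{eq:QJ}, for large $\rho$,
\[
Q_g-6k^2=2k''-6hk'-\tfrac32(h')^2=(12a+o(1))\rho^{-3a-1}>0 .
\]
Moreover, $|\nabla k|=o(k^{3/2})$, and $rk$ is bounded away from zero at infinity. So all hypotheses of Theorem \ref{thm:variable} hold with $\sigma=1$, but the manifold is noncompact and is not Einstein at infinity.
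\end{example}

Theorem \ref{thm:main} requires no regularity of the lower bound, while Theorem \ref{thm:variable} does. We do not know whether the conditions on $|\nabla k|$ and $\omega$ can be replaced by the assumption that $k=k(r)$ is nonincreasing with $\int^\infty rk(r)^2\ud r=\infty$.

\end{document}
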